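\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amscd,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Rb}{{\overline R}}
\newcommand{\cp}{{\mathbb C}\mathrm P}
\newcommand{\hp}{{\mathbb H}\mathrm P}
\newcommand{\cayley}{{\mathbb O}\mathrm P^2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\hgt}{ht}

\title{Splitting the free loop space of a space\\ with monogenic cohomology}
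\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a 1-connected finite complex whose cohomology ring, localized at a set of primes, is generated by one element. We prove that at these primes a finite suspension of the free loop space $\Lambda X$ is the wedge of a suspension of $X$ and of periodically suspended copies of one finite complex. When $X$ is a Poincar\'e complex we also split $\Sigma^\infty(\Lambda X)_+$ into $\Sigma^\infty X_+$ and explicit Thom spectra over the unit tangent fibration. This finer splitting always holds away from $6$, and it holds at all primes for cohomology projective planes.
\end{abstract}

\section{Introduction}

We study the suspensions of the free loop space $\Lambda X$ of a 1-connected finite complex $X$ with
\[
H^*(X;\ZZ_\PP)=\ZZ_\PP[x]/(x^{n+1}),\qquad |x|=r \text{ even},\quad n\geq 1 .
\]
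Here $\ZZ_\PP$ is the localization of $\ZZ$ at a non-empty set $\PP$ of primes, possibly the set of all primes. We call such an $X$ \emph{$\PP$-monogenic}.

Ziller \cite{Z} split the homology of $\Lambda X$ for the symmetric spaces of rank one. B\"okstedt and Ottosen \cite{BO1} computed $H^*(\Lambda X;\FF_2)$ whenever $H^*(X;\FF_2)$ is monogenic. For $S^m$, $\cp^n$, $\hp^n$ and $\cayley$ they showed that $\Sigma^\infty(\Lambda X)_+$ has the integral homology and the mod two Steenrod module of a wedge of finite complexes, and for spheres that it has the homotopy type of this wedge. In \cite{BO2} they obtained splittings of spectra for $\cp^n$, $\hp^n$ and $\cayley$; for $\cp^n$ one suspension is enough. That proof uses closed geodesics and the isometry group. The present paper needs no geometry, and its content can be summarized in three points.

First, the cohomology ring alone forces a splitting. For \emph{every} $\PP$-monogenic $X$ there are integers $k,D>0$, a finite complex $K$ and a $\PP$-local equivalence of spaces
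\[
\Sigma^k\Lambda X\simeq \Sigma^kX\vee\bigvee_{i\geq 0}\Sigma^{iD}K .
\]
This is Theorem \ref{main1}. No prime is excluded.

Secondly, we identify small summands. A $\PP$-monogenic Poincar\'e complex has a tangent spherical fibration $\tau$, and the total space $Z=S(\tau)$ carries a $\PP$-local stable spherical fibration $\lambda$ of rank $r-1$. Theorem \ref{main2} gives a $\PP$-local equivalence
\begin{equation}\label{fine}
\Sigma^\infty(\Lambda X)_+\simeq\Sigma^\infty X_+\vee\bigvee_{m\geq1}Z^{m\lambda+(m-1)(\tau-1)}
\end{equation}
if $2,3\notin\PP$, or if $n\leq2$, or if $\lambda$ is pulled back from $X$. This covers the symmetric spaces above, and it holds integrally for all Eells--Kuiper manifolds \cite{EK}. Among spaces with monogenic integral cohomology, (\ref{fine}) remains undecided only for non-standard cohomology $\hp^n$'s with $n\geq3$, at the primes $2$ and $3$. There we have in general only the periodic splitting.

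Thirdly, the method is different. The Hochschild cohomology of $H^*X$ contains the periodicity operator of a hypersurface \cite{E}; such operators on cochain algebras are studied in \cite{BGS}. We lift a power of this operator to the sphere spectrum. The idea of lifting powers along a vanishing line is due to Hopkins and Smith \cite{HS}, see also \cite{HPS}. It applies because the operator has filtration two when the Hochschild and Adams--Novikov filtrations are added. The argument uses the nilpotence theorem and gives no bound on $k$ or $D$. The proof of (\ref{fine}) is independent of it, and rests on Klein's Poincar\'e embedding of the diagonal \cite{K}.

\begin{remark}
If a 1-connected finite complex has $H^*(X;\FF_p)$ generated by one class of positive degree, then it is $\{p\}$-monogenic or $p$-locally an odd sphere. So Theorem \ref{main1} and Remark \ref{odd} cover all the spaces of \cite{BO1}. Conversely, a periodic splitting at $p$ bounds the mod $p$ Betti numbers of $\Lambda X$. For closed 1-connected smooth manifolds with torsion free $\pi_2$, such a bound forces $H^*(X;\FF_p)$ to be monogenic, according to the preprint \cite[Theorem 1.3]{DX}. We do not use this.
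\end{remark}

{\bf Notation:} Put $d=rn$ and $N=d+r-2$. Spectra and homology are $\PP$-local, $\Sph$ is the sphere spectrum, and all limits and colimits are homotopical. For a map $f$ of spaces, $f^*$ is the pullback of parametrized spectra and $f_!$ is its left adjoint. Let $R$ be the parametrized ring spectrum over $X$ with fibers $\Sigma^\infty(\Omega_bX)_+$. The constant loops split it as $\Sph\vee\Rb$. The total spectra (colimits over $X$) of $R$ and $\Rb$ are $\Sigma^\infty(\Lambda X)_+$ and $\Sigma^\infty(\Lambda X/X)$. We write $\Sec(X;-)$ for the spectrum of sections.

\section{Results via filtered Hochschild cohomology}

Put $H=H^*X$, and write $x,y$ for the two generators of $H\otimes H$. The bimodule $H$ has a free resolution of rank one in each degree, with differentials alternately $x-y$ and $\delta=\sum_i x^iy^{n-i}$. So $HH^*(H;M)$ is the cohomology of a complex with one copy $Mu^et^m$ of $M$ in degree $2m+e$, where $e\in\{0,1\}$ and $m\geq0$. In homological grading, $u$ and $t$ have internal degrees $r$ and $N+2$, and total degrees $r-1$ and $N$. For $M=H$ the cochain $t$ is a cocycle.

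\begin{lemma}\label{loops}
The Pontryagin ring $H_*(\Omega X)$ has a basis of products $u^et^m$, where $|u|=r-1$ and $|t|=N$. Multiplication by $t$ on either side is an isomorphism $H_i\to H_{i+N}$ for $i\geq0$.
\end{lemma}

\begin{proof}
The cobar spectral sequence is multiplicative, and its $E_2$-term $\Ext_H(\ZZ_\PP,\ZZ_\PP)=HH^*(H;\ZZ_\PP)$ has these properties. The total degree increases strictly with the filtration, so there are no differentials or extensions.
\end{proof}

Let $A=F(X_+,\Sph)$, a commutative ring spectrum. The following is a form of a theorem of Cohen and Jones \cite{CJ}.

\begin{lemma}\label{CJ}
For connective $G$ there is a natural equivalence
\[\Hom_{A\wedge A}(A,A\wedge G)\simeq\Sec(X;R\wedge G).\]
For $G=H\ZZ_\PP$, restriction to a fiber is a ring map to $H_*(\Omega X)$, which induces $HH^*(H;H)\to HH^*(H;\ZZ_\PP)$ on $E_2$-terms.
\end{lemma}

\begin{proof}
We have $A\wedge G=\lim_{b\in X}G_b$, where $G_b$ is $G$ with the bimodule structure given by evaluation at $b$. By the bar resolution, $\Hom_{A\wedge A}(A,G_b)=\Tot(X^\bullet_+\wedge G)$, where $X^\bullet$ is the cobar construction at $b$. This is $(\Omega_bX)_+\wedge G$ by Eilenberg--Moore convergence, since $X$ is 1-connected. For $G=H\ZZ_\PP$, restriction is the map on endomorphism rings induced by the functor $-\wedge_A\Sph_b$.
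\end{proof}

In the rest of this section $\PP=\{p\}$. We use the filtered spectra of \cite{GIKR}. A filtered spectrum $W$ is a sequence $\dots\to W^{w+1}\to W^w\to\cdots$, and $\otimes$ is Day convolution. Put $\pi_{s,w}W=\pi_sW^w$ and $W(a)^w=W^{w-a}$. We call $s$ the stem. The realization $|W|=\operatorname{colim}W^w$ is symmetric monoidal. The formula
\[
(\Gamma V)^w=\Tot\big((MU^{\wedge\bullet+1}\wedge V)_{\geq2w}\big),
\]
where the subscript denotes a connective cover, defines a lax symmetric monoidal functor. Let $\one=\Gamma\Sph$ and let $\CC$ be the category of $\one$-modules.

Suppose that $V$ is finite with cells in even dimensions. The spectral sequence of $\Tot$ is a truncated Adams--Novikov spectral sequence. Hence $|\Gamma V|=V$, and $\pi_{s,w}\Gamma V$ has a finite filtration by subquotients of the groups
\begin{equation}\label{ANSS}
\Ext^{a,s+a}_{MU_*MU}(MU_*,MU_*V),\qquad a\geq2w-s .
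\end{equation}
A cofiber sequence of such spectra gives short exact sequences of $MU^{\wedge k}$-homology, so $\Gamma$ preserves it. Thus $\Gamma V$ is a finite cell object, with a cell $\Gamma S^{2a}=\Sigma^{2a}\one(a)$ for each $2a$-cell of $V$.

By (\ref{ANSS}), $\one$ is levelwise connective. So the levelwise Postnikov truncations $W_{>j}\to W\to W_{\leq j}$ define a $t$-structure on $\CC$ which is compatible with $\otimes$. They commute with realization. Put $U_j=\one_{\leq j}$. Then $U_0$ is $H\ZZ_{(p)}$ in levels $w\leq0$, and zero in the others. For $j>0$ the groups $\pi_{j,w}\one$ are killed by an integer independent of $w$, because the Adams--Novikov $E_2$-term of $\Sph$ is finite in stem $j$.

Let $B=\Gamma A$, a commutative algebra in $\CC$. For $W\in\CC$ define
\[
h_{s,w}(W)=[\Sigma^sB(w),\,B\otimes W]_{B\otimes B}
=\pi_{s,w}\Tot\Hom(B^{\otimes\bullet},B\otimes W).
\]
Cofiber sequences give long exact sequences. If $U$ is a commutative algebra, then $h_{**}(U)$ is the Hochschild cohomology of $B\otimes U$ over $U$, so it is a ring in which elements of even stem are central.

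\begin{lemma}\label{bar}
(1) If $W$ is levelwise $j$-connective, then $h_{s,w}(W)=0$ for $s<j-d$.

(2) If moreover $W$ is a $U_0$-module, there is a strongly convergent spectral sequence $HH^*(H;H\otimes\pi_{**}W)\Rightarrow h_{**}(W)$. The bidegrees $(s,w)$ of $x$, $u$, $t$ are $(-r,-r/2)$, $(r-1,r/2)$, $(N,N/2+1)$.
\end{lemma}

\begin{proof}
The $k$th layer of the $\Tot$ tower is $\Sigma^{-k}\Hom((B/\one)^{\otimes k},B\otimes W)$. It is $(k(r-1)+j-d)$-connective, which gives (1) and convergence. The attaching maps of $B\otimes U_0$ lie in odd stems and so vanish. Hence $B\otimes U_0$ is free over $U_0$ on classes of bidegrees $(-ri,-ri/2)$, $0\leq i\leq n$. Realization maps the homotopy group in the $i$th of these bidegrees isomorphically to $H^{ri}$, so we may take the classes to be $x^i$. The $E_1$-term is therefore the Hochschild complex.
\end{proof}

\begin{lemma}\label{powers}
There is a class $t\in h_{N,N/2+1}(U_0)$ whose realization restricts to $t\in H_N(\Omega X)$. For each $j$, some positive power of it lifts to $h_{**}(U_j)$.
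\end{lemma}

\begin{proof}
A differential on $t\in HH^2(H;H)$ lands in the odd stem $N-1$ and in filtration at least $4$. The cochains of odd stem in these filtrations are multiples of $x^iut^m$ with $m\geq2$. Their stems are at least $2N+r-1-d>N-1$. So $t$ survives, and Lemma \ref{CJ} gives the first claim.

By \cite[Corollary 7.4.1.28]{L}, $U_j\to U_{j-1}$ is a square zero extension. That is, $U_j$ is the pullback of two algebra sections $s_0,s_1:U_{j-1}\to U_{j-1}\oplus\Pi$ of the trivial square zero extension by $\Pi=\Sigma^{j+1}\pi_j\one$. Choose an integer $k>0$ which kills $\Pi$. If $z\in h_{**}(U_{j-1})$ has even stem, then $s_1z=s_0z+\epsilon$ with $\epsilon\in h_{**}(\Pi)$ and $\epsilon^2=0$. Hence
\[s_1(z^k)-s_0(z^k)=k(s_0z)^{k-1}\epsilon=0,\]
and $z^k$ lifts to $h_{**}(U_j)$. Now use induction on $j$.
\end{proof}

\section{The periodicity class}

The exponent in Lemma \ref{powers} grows with $j$. We now show that one value of $j$ is enough. In the next two lemmas $\PP=\{p\}$. Define the \emph{height} of a bidegree by
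\[\hgt(s,w)=2w-s-2s/N,\]
so that $t$ has height zero.

\begin{lemma}\label{height}
Suppose that $W\in\CC$ is uniformly bounded below and that $\pi_{**}W$ is concentrated in heights $\leq c$. Then $h_{**}(W)$ is concentrated in heights $\leq c+3$.
\end{lemma}

\begin{proof}
By Lemma \ref{bar}(1), a given group $h_{s,w}(W)$ depends only on a finite Postnikov section of $W$. So it suffices to treat the Postnikov layers, which are $U_0$-modules. For these apply Lemma \ref{bar}(2), noting that $d\leq N$ gives
\[\hgt(x^iu^et^m)=2ri/N+e\big(1-2(r-1)/N\big)\leq3.\qedhere\]
\end{proof}

\begin{lemma}\label{W}
There are a finite cell object $W\in\CC$, a map $\eta:\one\to W$ and a constant $c$ such that $|\eta|$ has a left inverse and
\begin{equation}\label{line}
\pi_{s,w}W=0\quad\text{whenever}\quad\hgt(s,w)>c-s/N.
\end{equation}
\end{lemma}

\begin{proof}
Proposition \ref{smith} gives a non-zero finite spectrum $V$ with even cells such that $\Ext^{a,s+a}(MU_*,MU_*V)=0$ for $a>s/N+c$. By (\ref{ANSS}), $\Gamma V$ satisfies (\ref{line}). The objects satisfying (\ref{line}) for some $c$ are closed under bigraded shifts and extensions, and so under tensoring with finite cell objects.

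Let $E=\Gamma V\otimes(\Gamma V)^\vee$, let $J$ be the fiber of the unit $\one\to E$, and let $W_m$ be the cofiber of $J^{\otimes m}\to\one$. Then $W_m$ is a finite extension of the objects $J^{\otimes i}\otimes E$, so it satisfies (\ref{line}). Since $V$ has even cells, $K(i)_*V\neq0$ for all $0\leq i\leq\infty$. Hence $|J|\to\Sph$ is zero in all Morava $K$-theories. By the nilpotence theorem \cite{DHS}, \cite[Theorem 3]{HS}, such a map of finite spectra has a null smash power. Take $W=W_m$ with $m$ large.
\end{proof}

\begin{theorem}\label{class}
Let $X$ be $\PP$-monogenic, for any $\PP$. There are $M\geq1$ and $\varphi\in\pi_{MN}\Sec(X;R)$ whose restriction to a fiber has Hurewicz image $t^M$.
\end{theorem}

\begin{proof}
First let $\PP=\{p\}$. Take $W$ from Lemma \ref{W}, and take $j\geq0$ with $c-j/N\leq-3$. By Lemma \ref{height}, $h_{**}(W_{>j})$ vanishes in positive heights. Let $z\in h_{**}(U_j)$ lift some power $t^M$, and map it to $h_{**}(W_{\leq j})$ by $\eta_{\leq j}$. The obstruction to lifting this image to $h_{**}(W)$ lies in
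\[h_{MN-1,\,M(N/2+1)}(W_{>j}).\]
This bidegree has height $1+2/N$, so a lift $z'$ exists. Let $\rho$ be a left inverse of $|\eta|$, and let $\varphi$ be the bimodule map
\[\Sigma^{MN}A\xrightarrow{|z'|}A\wedge|W|\xrightarrow{1\wedge\rho}A.\]
Since $\rho_{\leq j}|\eta|_{\leq j}$ is the identity, the composite of $\varphi$ with $A\to A\wedge\Sph_{\leq j}$ is $|z|$. So its composite with $A\to A\wedge H\ZZ_{(p)}$ is $|t|^M$, and Lemma \ref{CJ} finishes this case.

In general, write the image of $\pi_{MN}\Sec(X;R)$ in $H_{MN}(\Omega X)$ as $I_Mt^M$, for an ideal $I_M\subseteq\ZZ_\PP$. The product of $R$ gives $I_MI_{M'}\subseteq I_{M+M'}$. Sections over a finite complex commute with localization, so for each $p\in\PP$ there is an $M_p$ with $I_{M_p}\not\subseteq(p)$. In particular some $I_{M_0}$ is non-zero. Let $M$ be a common multiple of $M_0$ and of the $M_p$ for the finitely many $p\in\PP$ with $I_{M_0}\subseteq(p)$. Then $I_M=\ZZ_\PP$.
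\end{proof}

\section{The periodic splitting}

\begin{theorem}\label{main1}
Let $X$ be $\PP$-monogenic. There are $k\geq1$, a positive multiple $D$ of $r(n+1)-2$, a finite complex $K$ and a $\PP$-local equivalence
\[
\Sigma^k\Lambda X\simeq\Sigma^kX\vee\bigvee_{i\geq0}\Sigma^{iD}K .
\]
\end{theorem}

\begin{proof}
Take $\varphi$ from Theorem \ref{class} and put $D=MN$. Projecting $\varphi$ to the augmentation ideal $\Rb$ does not change its Hurewicz image, so we assume that it is a section of $\Rb$. Multiplication by $\varphi$ is a map $\Sigma^DR\to\Rb$ over $X$. With $L=\Sigma^\infty(\Lambda X/X)$ we get a cofiber sequence of total spectra
\[
\Sigma^D(\Sigma^\infty X_+\vee L)\xrightarrow{\mu}L\to C .
\]
By Lemma \ref{loops}, the fibers of the fiberwise cofiber have free homology in degrees at most $D-N+r-1=D+1-d$. By the Serre spectral sequence, the cohomology of $C$ with coefficients in any $\ZZ_\PP$-module vanishes above degree $D+1$. As $L$ is 0-connected, $[C,\Sigma^{D+1}L]=0$. Hence the projection of the source of $\mu$ onto $\Sigma^DL$ extends over $L$.

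So the restriction $g:\Sigma^DL\to L$ of $\mu$ has a left inverse. Its cofiber $K'$ is finite by Lemma \ref{loops}. Choose a section $f:K'\to L$. Then $(f,g):K'\vee\Sigma^DL\to L$ is an equivalence. By iteration and connectivity, so is
\begin{equation}\label{sum}
(g^if)_{i\geq0}:\ \bigvee_{i\geq0}\Sigma^{iD}K'\to L .
\end{equation}

It remains to desuspend the two maps $f$ and $g$. We may multiply $\varphi$ and $f$ by units of $\ZZ_\PP$ to clear denominators. Since $X$ is finite, $\varphi$ is then represented for large $k$ by fiberwise pointed maps $S^{D+k}\to\Sigma^k\Omega_bX$. The Hopf construction on loop multiplication gives fiberwise pointed maps
\[
S^{D+k}\wedge\Omega_bX\to\Sigma^k(\Omega_bX\wedge\Omega_bX)\to\Sigma^k\Omega_bX .
\]
Collapsing the base sections, we get a map $\Sigma^{D+k}(\Lambda X/X)\to\Sigma^k(\Lambda X/X)$ which stabilizes to $\Sigma^kg$. After increasing $k$, the map $\Sigma^kf$ comes from a map $K\to\Sigma^k(\Lambda X/X)$ with $K$ a 1-connected finite complex. Thus (\ref{sum}) comes from a $\ZZ_\PP$-homology equivalence of 1-connected spaces $\bigvee_i\Sigma^{iD}K\to\Sigma^k(\Lambda X/X)$. Finally $\Sigma\Lambda X\simeq\Sigma X\vee\Sigma(\Lambda X/X)$, since $X$ is a retract of $\Lambda X$.
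\end{proof}

\begin{remark}\label{odd}
An odd sphere $S^r$, $r\geq3$, has such a splitting with $D=r-1$. Indeed its tangent bundle is $\tau'\oplus1$ with $\tau'$ stably trivial, and the suspension maps $S^{\tau'_b}\to\Omega_bS^r$ provide $\varphi$. The proof above applies, with $C=0$.
\end{remark}

\section{A Thom spectrum interpretation}

Let $X$ be a $\PP$-monogenic Poincar\'e complex with $d\geq4$. By \cite[Corollary H]{K}, the diagonal of a 1-connected Poincar\'e complex has a Poincar\'e embedding. Fix one. It is a homotopy pushout
\begin{equation}\label{square}
\begin{CD}
Z @>q>> X\\
@V\pi VV @VV\Delta V\\
Y @>j>> X\times X
\end{CD}
\end{equation}
in which $q$ is an $S^{d-1}$-fibration $\tau$, whose Thom class maps to the Poincar\'e dual of the diagonal. For a smooth manifold we can let $Z$ be the unit tangent bundle and $Y$ the complement of the diagonal. All four spaces are 1-connected, by van Kampen's theorem. We view $Y$ as a space over $X$ by the first projection.

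For a map $W'\to W$ of spaces over a base $Q$, let $(W,W')_Q$ be the cofiber of the map of fiberwise suspension spectra. A stable spherical fibration $\xi$ is a parametrized spectrum $S^\xi$ whose fibers are ($\PP$-local) spheres, and its total spectrum is its Thom spectrum. Thus $S^\tau=(X,Z)_X$. We often omit $q^*$ from the notation.

\begin{lemma}\label{zeta}
$(Y,Z)_Y$ is a stable spherical fibration $S^\zeta$ of rank $r$, and
\begin{equation}\label{Rbar}
\Sigma\Rb\simeq\Delta^*j_!S^\zeta .
\end{equation}
\end{lemma}

\begin{proof}
The dual of the diagonal is a unit multiple of $\delta$. So $H^*(X\times X,Y)$ injects into $H\otimes H$, and $H^*Y=(H\otimes H)/(\delta)$. The annihilator of $x-y$ is $(\delta)$. Hence $H^*(Y,Z)=H^*(X\times X,X)=(x-y)$ is free over $H^*Y$ on one class of degree $r$. This class defines a map $(Y,Z)_Y\wedge H\ZZ_\PP\to\Sigma^rH\ZZ_\PP$ over $Y$ which is an equivalence on total spectra. Since $Y$ is 1-connected, a lowest non-zero homotopy group of the fiberwise cofiber would survive in its total spectrum. So the map is a fiberwise equivalence, and the fibers of $(Y,Z)_Y$ are $r$-spheres.

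By excision, $j_!S^\zeta$ is the cofiber of $\Delta_!\Sph\to\Sph$. Its pullback along $\Delta$ is the cofiber of the augmentation $R\to\Sph$.
\end{proof}

Define $\lambda=\pi^*\zeta-1$.

\begin{lemma}\label{planes}
If $n\leq2$, then $\lambda$ is pulled back from $X$.
\end{lemma}

\begin{proof}
The module $H^*Y$ is free over $H$ on $1,\dots,y^{n-1}$. For $n=1$ the projection $\kappa:Y\to X$ is thus a $\PP$-equivalence, and we are done. For $n=2$ its fiber has the homology of $S^r$, by the Eilenberg--Moore spectral sequence. So the fiber of $\kappa_!\Sph\to\Sph$ is a spherical fibration $S^\gamma$ of rank $r$, and $Y$ satisfies Poincar\'e duality over $\ZZ_\PP$.

Let $\nu$ be the Spivak fibration of $X$, of rank $-d$. Its normal invariant gives two maps
\[
\Sph\to X^\nu\to Y^{\kappa^*(\nu-\gamma)},\qquad
\Sph\to(X\times X)^{\nu\times\nu}\to Y^{\zeta+j^*(\nu\times\nu)},
\]
the second by collapsing the diagonal. Both represent fundamental classes of $Y$. The usual uniqueness argument for Spivak fibrations now applies $\PP$-locally. Namely, by Postnikov induction, cap product with such a map $\Sph\to Y^\xi$ identifies $\Sec(Y;M)$ with the total spectrum of $M\wedge S^\xi$ for all connective $M$. Taking $M=b_!\Sph$ for varying $b\in Y$ recovers $S^\xi$. Hence $\zeta=\kappa^*(\nu-\gamma)-j^*(\nu\times\nu)$, and $\pi^*\zeta$ is pulled back from $X$.
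\end{proof}

For general $n$ we will replace $X\times X$ by a sphere fibration over it, on which $\zeta$ extends. The next lemma supplies the clutching map. Let $T=S^{\tau-1}$ be the fiber of $q_!\Sph\to\Sph$. Two points $z,z'$ in a fiber of $q$ have a difference $z'-z$ in the corresponding fiber of $\Omega^\infty T$. For $M$ over $Z$, let $\Theta(M)$ be the cofiber of the unit $M\to q^*q_!M$. The functor $\Theta$ is exact, and its fibers are $\Sigma^{d-1}M_z$.

\begin{lemma}\label{clutch}
Assume that $2,3\notin\PP$ and $n\geq3$, and localize the spaces in (\ref{square}) at $\PP$. There are a pointed $S^{d-1}_\PP$-fibration $E\to X$ and a map $c:Z\times_XE\to Z$ over $X$ with the following properties.
\begin{enumerate}
\item[(1)] $c(z,*)=z$, and $(pr_1,c):Z\times_XE\to Z\times_XZ$ is an equivalence.
\item[(2)] For each stable spherical fibration $\xi$ on $Z$ there is one, $\xi'$, on $E$, trivialized on the base section, with $c^*\xi\simeq pr_1^*\xi+pr_2^*\xi'$ relative to $Z$.
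\item[(3)] $\Theta(S^\xi)\simeq S^{\xi+\tau-1}$ for all $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal D_k$ be the space of pointed $\PP$-local $k$-spheres equipped with a stable equivalence to $\Sigma^k\Sph$. It is connected, with $\pi_i\mathcal D_k=\pi_{i+k}(QS^k,S^k)\otimes\ZZ_\PP$. By Serre's theorem on the double suspension, $\pi_l(QS^{d-1},S^{d-1})$ vanishes at an odd prime $p$ for $l<pd-2$. So $\mathcal D_{d-1}$ is $(4d-2)$-connected. As $d\geq6$, the James construction then gives
\[\pi_i\mathcal D_{d-2}=\pi_{i+d-2}(S^{2d-4})\otimes\ZZ_\PP\qquad(i\leq d-1),\]
which is zero unless $i=d-2$.

Since $H^{d-1}X=0$, there is no obstruction to desuspending $\Sigma^{-1}T$ to a pointed $S^{d-2}_\PP$-fibration $E'$. Let $E$ be its fiberwise reduced suspension. Over $Z$ we now have two desuspensions of $q^*T$. One is $q^*E$. The other is $Z\times_XZ$, pointed by the diagonal, with the map $(z,z')\mapsto z'-z$. They are equivalent as desuspensions, because $Z$ has cohomological dimension $2d-1<4d-2$. This gives $c$ satisfying (1), together with a fiberwise homotopy
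\begin{equation}\label{add}
c(z,s)-z\simeq s\quad\text{in }\Omega^\infty T,\text{ relative to }Z .
\end{equation}

For (2) we may assume that $\xi$ has rank zero. It is classified by a map from $Z$ to the infinite loop space $BSL_1\Sph=\Omega^\infty bsl_1\Sph$, and so extends linearly to a map $q_!\Sph\to bsl_1\Sph$ over $X$. Let $\xi'$ be the restriction of this map along $E\to\Omega^\infty T$. Then (2) follows from (\ref{add}).

By (1) and (2), $\Theta(S^\xi)$ is $S^\xi$ smashed with the pullback of the fiberwise relative Thom spectrum of $\xi'$ on $(E,*)$. By excision we may replace this pair by $(CE',E')$, where $CE'$ is the fiberwise cone. The cone retracts to the base section, so $\xi'$ is trivial on it. The relative Thom spectrum is therefore $\Sigma^\infty\Sigma E'=T$, which proves (3).
\end{proof}

\begin{theorem}\label{main2}
Let $X$ be a $\PP$-monogenic Poincar\'e complex of dimension at least four. Assume that $2,3\notin\PP$, or that $n\leq2$, or that $\lambda$ is pulled back from $X$. Then $\PP$-locally
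\[
\Sigma^\infty(\Lambda X)_+\simeq\Sigma^\infty X_+\vee\bigvee_{m\geq1}Z^{m\lambda+(m-1)(\tau-1)},
\]
and the equivalence is fiberwise over $X$.
\end{theorem}

\begin{proof}
Suppose first that $\lambda=q^*\lambda_0$. Then $\zeta$ and $\lambda_0+1$ glue to a fibration on the pushout $X\times X$. By (\ref{Rbar}) and the projection formula,
\[\Rb\simeq S^{\lambda_0}\wedge\Delta^*j_!\Sph .\]
Excision gives a cofiber sequence $j_!\Sph\to\Sph\to\Delta_!S^\tau$. The pullback of the second map along $\Delta$ factors as
\[\Sph\to S^\tau\to\Delta^*\Delta_!S^\tau=S^\tau\wedge R ,\]
as one sees from the map of pairs $(X,Z)\to\Delta^*(X\times X,Y)$. The first arrow has fiber $q_!\Sph$. The second is the unit, which is the inclusion of a summand with complement $S^\tau\wedge\Rb$. Thus $\Delta^*j_!\Sph\simeq q_!\Sph\vee(S^{\tau-1}\wedge\Rb)$, and
\[\Rb\simeq q_!S^\lambda\vee(S^{\lambda_0+\tau-1}\wedge\Rb).\]
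Iteration gives the result, since $\lambda_0+\tau-1$ has rank $N>0$.

By Lemma \ref{planes} we may now assume the hypotheses of Lemma \ref{clutch}. Let $e:\widetilde X\to X\times X$ be the map between the pushouts of the rows of
\[
\begin{CD}
Y\times_XE @<{\pi\times1}<< Z\times_XE @>c>> Z\\
@VVV @VVV @VVqV\\
Y @<\pi<< Z @>q>> X .
\end{CD}
\]
Both squares are pullbacks, by Lemma \ref{clutch}(1). So, by descent for pushouts, the canonical map $i:Z\to\widetilde X$ identifies $q$ with the pullback of $e$ along $\Delta$. The base section of $E$ gives $\sigma:Y\to\widetilde X$ with $e\sigma=j$ and $\sigma\pi\simeq i$, compatibly with (\ref{square}). By Lemma \ref{clutch}(2), the fibration $\zeta+(\pi^*\zeta)'$ on $Y\times_XE$ and the fibration $\pi^*\zeta$ on $Z$ glue to a fibration $\tilde\zeta$ on $\widetilde X$. It satisfies $\sigma^*\tilde\zeta=\zeta$ and $i^*\tilde\zeta=\lambda+1$.

Put $J=i^*\sigma_!\Sph$. This is the fiberwise suspension spectrum of $Y\times_{\widetilde X}Z\to Z$, which has a section. So $J=\Sph\vee\overline J$ and $i^*(\widetilde X,Y)_{\widetilde X}=\Sigma\overline J$. Also put
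\[I=S^\lambda\wedge J,\qquad M=\sigma_!S^\zeta=(Y,Z)_{\widetilde X}.\]
The projection formula for $\tilde\zeta$ gives $i^*M=\Sigma I$. By (\ref{Rbar}) and base change, $\Sigma\Rb\simeq\Delta^*e_!M\simeq q_!i^*M$. Thus $\Rb\simeq q_!I$.

By excision $e_!M\simeq(X\times X,X)_{X\times X}$, so $e^*e_!M\simeq(\widetilde X,Z)_{\widetilde X}$. Under this equivalence the unit $M\to e^*e_!M$ is induced by the map of pairs adjoint to $(j,q):(Y,Z)\to(X\times X,X)$. That map is $(\sigma,\mathrm{id}):(Y,Z)\to(\widetilde X,Z)$. So the cofiber of the unit is $(\widetilde X,Y)_{\widetilde X}$. Applying $i^*$ and base change, we get $\Theta(\Sigma I)\simeq\Sigma\overline J$. Hence
\[I\simeq S^\lambda\vee\big(S^\lambda\wedge\Theta(I)\big).\]
The functor $S^\lambda\wedge\Theta(-)$ raises connectivity by $N$. Iteration and Lemma \ref{clutch}(3) give $I\simeq\bigvee_{m\geq1}S^{m\lambda+(m-1)(\tau-1)}$. Now apply $q_!$.
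\end{proof}

\begin{corollary}
Let $X$ be a 1-connected finite complex with $H^*(X;\ZZ)=\ZZ[x]/(x^{n+1})$, where $r=|x|$ is even and $rn\geq4$. Then (\ref{fine}) holds integrally, except possibly when $r=4$ and $n\geq3$. In that case it holds after inverting $6$, and it holds integrally if $\lambda$ comes from a stable vector bundle, as it does for $\hp^n$.
\end{corollary}

\begin{proof}
Such an $X$ is a Poincar\'e complex. If $n\geq3$, then $r\in\{2,4\}$ by \cite{A}, \cite{T}. If $r=2$, the map $X\to\cp^\infty$ compresses to an equivalence with $\cp^n$. For $\cp^n$ and $\hp^n$, the space $Y$ retracts to the space of pairs of orthogonal lines $(\ell,\ell')$, and $Z$ is the sphere bundle of $\zeta=\Hom(\ell,\ell')$. So $\lambda$ is the pullback of the bundle of skew-adjoint endomorphisms of $\ell$. Finally, if $r=4$, the pair $(X,Z)$ has cells only in dimensions divisible by four. Then $KO^1(X,Z)=0$, and every stable vector bundle on $Z$ comes from $X$.
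\end{proof}

\begin{remark}
Replacing $\lambda$ by a trivial fibration in (\ref{fine}) gives the wedge $CT(X)$ of \cite{BO1}. The twist cannot be dropped for $\hp^n$, $n\geq2$, or for $\cayley$. To see this take $p=3$ or $p=5$ respectively, so that $P^1x=ax^2$ with $a\neq0$. The circle action defines a derivation $\partial$ of degree $-1$ on $H^*(\Lambda X;\FF_p)$ which commutes with $P^1$. So $P^1\partial x=2ax\,\partial x$. This is non-zero by the Serre spectral sequence of $\Lambda X\to X$, since $N>2r-2$. In $CT(X)$, on the other hand, $H^{r-1}$ is carried by the sphere summand of $\Sigma^{r-1}\Sigma^\infty Z_+$, so $P^1$ vanishes on it.
\end{remark}

\section{Appendix: A property of Smith's complexes}

The following consequence of J.~H.~Smith's construction is known to experts. We recall how it follows from the literature.

\begin{proposition}\label{smith}
For each prime $p$ and each $\epsilon>0$ there are a non-zero finite $p$-local spectrum $V$ with even cells and a constant $c$ such that
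\[\Ext^{a,s+a}_{MU_*MU}(MU_*,MU_*V)=0\quad\text{for}\quad a>\epsilon s+c .\]
\end{proposition}

\begin{proof}
Let $\mathsf P$ be the algebra of reduced powers. For $p=2$ this means the Steenrod algebra with degrees doubled, acting on evenly graded cohomology. We use two results on its Milnor basis elements $P^i_l$ with $i<l$.

The first is the theorem of Miller and Wilkerson \cite{MW}, due to Anderson and Davis for $p=2$. Given $\epsilon$, there is a finite set of such $P^i_l$ with the following property: if a bounded below module $M$ is free over $\FF_p[P^i_l]/(P^i_l)^p$ for each of them, then $\Ext_{\mathsf P}^{a,s+a}(M,\FF_p)=0$ for $a>\epsilon s+c$, for some $c$.

The second is Smith's construction \cite[Section 6.4 and Appendix C]{R2}, \cite[Section 4]{HS}. Applied to $\cp^k$ with $k$ large, it gives an idempotent in some $\ZZ_{(p)}[\Sigma_m]$ whose image in $\widetilde H^*(\cp^k;\FF_p)^{\otimes m}$ is non-zero and free over each of these finitely many algebras. Let $V$ be the corresponding summand of $\Sigma^\infty(\cp^k)^{\wedge m}$.

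Filter the cobar complex of $BP_*V/p$ by powers of $(v_1,v_2,\dots)$. The filtration is finite in each degree. As in the algebraic Novikov spectral sequence \cite[Section 4.4]{R1}, the associated graded complex computes $\Ext$ over the dual of $\mathsf P$ with coefficients in $\FF_p[v_1,v_2,\dots]\otimes H_*(V;\FF_p)$. The first factor is filtered by trivial comodules in non-negative degrees, so the same vanishing line holds for $BP_*V/p$. The $\Ext$ groups of $BP_*V$ are finitely generated over $\ZZ_{(p)}$, so it holds for them too. They agree with those of $MU_*V$.
\end{proof}

\end{document}
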